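\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the Area of a Convex Cyclic Polygon\\and the Rationality of Its Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\let\eps=\epsilon
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
If a polygon inscribed in a circle has area $K$, then $16K^2$ is a root of
Robbins' generalized Heron polynomial. We prove that for a convex polygon,
with any number of sides of any lengths, this root is simple and is the
largest real root. It follows that the squared circumradius and squared
diagonals are given by rational functions of the sides and the area whose
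denominators never vanish. We deduce the conjecture of Buchholz and
MacDougall that a convex cyclic pentagon with rational sides and area has
rational diagonals. We prove the same for every odd number of sides, and we
classify the convex cyclic $n$-gons with rational sides and area for all~$n$.
We also determine the Galois group of every generalized Heron polynomial.
\end{abstract}

\section{Introduction}\label{s:intro}

Heron's formula
$$16K^2=(a+b+c)(-a+b+c)(a-b+c)(a+b-c)$$
does more than compute the area $K$ of a triangle. For positive $a$, $b$, $c$,
its right-hand side is positive exactly when the triangle exists. Once the
area is known, the circumradius $r=abc/4K$ requires no further root
extraction, so it is rational whenever the sides and area are. Brahmagupta's
formula plays a similar part for a convex quadrilateral that is \emph{cyclic},
meaning inscribed in a circle, although there only $r^2$ need be rational. This
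paper extends these facts to any number of sides.

Positive numbers $a_1,\ldots,a_n$ are the successive side lengths of a convex
cyclic polygon if and only if each is less than the sum of the others, and the
polygon is then unique up to congruence \cite{pinelis}. We call these
conditions the \emph{polygon inequalities}. Robbins showed that the area
satisfies an algebraic equation, which it shares with the signed areas of all
the self-intersecting cyclic polygons having the same sides. The following
theorem collects what we need about that equation.

\begin{theorem}\label{t:known}
For each $n\ge3$ there is a polynomial $\alpha_n(u,s_1,\ldots,s_n)$ with integer
coefficients, irreducible over $\Q$, such that
$\alpha_n(16K^2,a_1^2,\ldots,a_n^2)=0$ for every cyclic $n$-gon with sides
$a_j$ and signed area $K$. It is monic in $u$, of degree
$$\Delta_n=\frac n2\binom{n-1}{\lfloor (n-1)/2\rfloor}-2^{n-2}.$$
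For even $n$, the polynomial $\alpha_n(u,a_1^2,\ldots,a_n^2)$ is a product of two
factors $\beta_n,\beta_n^*\in\Q[u,a_1,\ldots,a_n]$, each of degree $\Delta_n/2$
in~$u$.
\end{theorem}

The existence of these \emph{generalized Heron polynomials} is due to Robbins
\cite{robbins}, who conjectured the rest. Monicity was proved by Varfolomeev
\cite{varf1} and Connelly \cite{connelly}, the factorization by Varfolomeev
\cite{varf1}, and the degree formula by Fedorchuk and Pak \cite{fp} and by
Maley, Robbins, and Roskies \cite{mrr}. The last paper also gives explicit
formulas for $n\le8$.

An equation of degree $7$, $38$, or $187$ determines the area of the convex
polygon only if we know which root to take. For pentagons, the rule that one
should take the largest real root is attributed to Robbins (see for instance
\cite{diak}), but we know of no proof for general~$n$. The isoperimetric
theorem for polygons does not supply one. It compares the convex polygon with
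other real polygons, whereas $\alpha_n$ also has roots, possibly positive ones,
that come from complex solutions of the underlying equations. Our first result
settles the matter.

\begin{theorem}\label{t:root}
Let $a_1,\ldots,a_n$ be positive, with $n\ge3$. If they satisfy the polygon
inequalities, and $K$ is the area of the convex cyclic polygon with these
sides, then $16K^2$ is the largest real root of
$\alpha_n(u,a_1^2,\ldots,a_n^2)$, and it is a simple root. If they do not, this
polynomial has no positive root.
\end{theorem}

The simplicity of the root solves a Diophantine problem. Euler constructed
cyclic $n$-gons whose sides, diagonals, and area are all rational
\cite[p.~221]{dickson}; see \cite{choudhry} for recent parametrizations when
$n$ is $5$ or $6$. Buchholz and MacDougall \cite{bm} asked what happens if
only the sides and the area are required to be rational. They called a convex
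cyclic pentagon of this kind a \emph{Robbins pentagon}, and proved that its five
diagonals are either all rational or all irrational. On the evidence of
computer searches, they conjectured that the second case never occurs. They
also found examples outside Euler's family for even $n$, and proposed a
conjectural classification for all~$n$.

\begin{theorem}\label{t:rational}
Suppose that a convex cyclic $n$-gon has rational sides and rational area, and
let $r$ be its circumradius. Then $r^2$ is rational, and the polygon can be
placed with its circumcenter at the origin and its vertices in $\Q^2$. A
diagonal that cuts off an odd number of sides is rational, and one that cuts
off an even number is a rational multiple of~$r$. If $n$ is odd, then $r$ and
all the diagonals are rational.
\end{theorem}

In particular, every Robbins pentagon has rational diagonals.
Corollary~\ref{c:param} turns Theorem~\ref{t:rational} into a complete list of
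the convex cyclic $n$-gons with rational sides and area.

For generic side lengths, the area and the circumradius determine each other
up to sign, as one expects from the degree calculations in \cite{fp,mrr}.
Explicit relations for pentagons appear in \cite{svv}. But side lengths that
give a rational area are very special, and a generic formula could reduce to
$0/0$ precisely there. Theorem~\ref{t:root} provides a formula for which this
never happens.

Our last result describes the generic situation. Varfolomeev \cite{varf2}
showed that $\alpha_5$ has Galois group $S_7$, and Pak \cite[\S5]{pak} asked
for the group in general.

\begin{theorem}\label{t:galois}
The Galois group of $\alpha_n(u,a_1^2,\ldots,a_n^2)$ over the rational function
field $\Q(a_1,\ldots,a_n)$ is the symmetric group $S_{\Delta_n}$ if $n$ is odd,
and $S_{\Delta_n/2}\times S_{\Delta_n/2}$ if $n$ is even.
\end{theorem}

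In \S\ref{s:main} we prove an isoperimetric inequality for complex cyclic
polygons. From it we derive Theorem~\ref{t:root} in \S\ref{s:conseq} and
Theorem~\ref{t:rational} in \S\ref{s:rational}. Theorem~\ref{t:galois} is
proved in \S\ref{s:galois}. In \S\ref{s:special} we treat semicyclic polygons
and show by examples that our hypotheses are needed.

\section{The Main Inequality}\label{s:main}

We use the vertex quotients of \cite{robbins,mrr}. A polygon with vertices
$v_0,v_1,\ldots,v_n=v_0$ on the circle $|v|=r$ in the complex plane is
determined up to rotation by $\rho=r^2$ and the numbers $q_j=v_j/v_{j-1}$. We
allow all these quantities to be complex, and define a \emph{configuration} to
be a point of the $n$-dimensional torus
$$X=\{(\rho,q_1,\ldots,q_n)\in(\C^*)^{n+1} : q_1\cdots q_n=1\}.$$
Write $q_j=e^{2i\omega_j}$, so that $\sum\omega_j\in\pi\Z$. The \emph{squared
sides} $s_j$ and the \emph{area} $A$ of a configuration are
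\begin{align}
\label{e:sides} s_j&=\rho\,(2-q_j-q_j^{-1})=4\rho\sin^2\omega_j,\\
\label{e:area} A&=\frac{\rho}{4i}\sum_j(q_j-q_j^{-1})
=\frac\rho2\sum_j\sin2\omega_j.
\end{align}
For a real polygon these have their usual meanings. If no $s_j$ vanishes, then
\begin{equation}\label{e:cot}
4A=\sum_j s_j\cot\omega_j.
\end{equation}
The \emph{reversal} of a configuration is obtained by inverting every $q_j$.
It has the same squared sides and the opposite area.

A convex cyclic polygon, traversed counterclockwise, gives a \emph{convex
configuration}. In this case we write $\theta_j$ for $\omega_j$, where
$2\theta_j$ is the angular measure of the arc cut off by the $j$th side, and
we write $K$ for the area. Thus $\theta_j>0$, $\sum\theta_j=\pi$, and
$a_j=2r\sin\theta_j$. Put $\Theta_j=\theta_1+\cdots+\theta_j$.

We need a weighted isoperimetric inequality for real polygons. For $n=3$ it is
the Neuberg--Pedoe inequality \cite{pedoe}. In general it is a close relative
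of the discrete Wirtinger inequalities of \cite{ftt,izmestiev}, and we claim no
novelty for it. Note that one of the weights is negative if some $\theta_j$ is
obtuse.

\begin{lemma}\label{l:weighted}
Let $\theta_1,\ldots,\theta_n$ be positive with sum $\pi$. Let
$w_0,\ldots,w_n=w_0$ be any points of $\C$, and let
$S=\frac12\sum\im(\overline{w}_{j-1}w_j)$ be the signed area they enclose. Then
$$\sum_{j=1}^n|w_j-w_{j-1}|^2\cot\theta_j\ge4S,$$
with equality only if there is a $z\in\C$ such that
$w_j-w_0=z(e^{2i\Theta_j}-1)$ for all~$j$.
\end{lemma}

\begin{proof}
Translate so that $w_0=w_n=0$. The difference between the two sides is
$$\sum_{j=1}^n\left[(|w_{j-1}|^2+|w_j|^2)\cot\theta_j
-\frac{2}{\sin\theta_j}\re\bigl(e^{-i\theta_j}\overline{w}_{j-1}w_j\bigr)\right].$$
Write $w_j=z_je^{i\Theta_j}\sin\Theta_j$ for $0<j<n$, and let
$p_j=\sin\Theta_{j-1}\sin\Theta_j/\sin\theta_j$. Then $p_1=p_n=0$, and the
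other $p_j$ are positive. Expanding $\sin(\Theta_j-\theta_j)$ and
$\sin(\Theta_j+\theta_{j+1})$ gives
$$p_j+p_{j+1}=(\cot\theta_j+\cot\theta_{j+1})\sin^2\Theta_j.$$
The difference is therefore
$$\sum_{j=1}^{n-1}(p_j+p_{j+1})|z_j|^2
-2\sum_{j=2}^{n-1}p_j\re(\overline{z}_{j-1}z_j)
=\sum_{j=2}^{n-1}p_j|z_j-z_{j-1}|^2.$$
This is nonnegative, and it vanishes only if all the $z_j$ are equal. Since
$2ie^{i\Theta}\sin\Theta=e^{2i\Theta}-1$, the lemma follows.
\end{proof}

The main inequality extends the extremal property of the convex polygon to
complex configurations. The idea is to split each squared side into two
nonnegative parts. The first parts always belong to a real polygon, whose
area is $\re A$. When $\im A=0$, the second parts belong to a real polygon as
well.

\begin{theorem}[Main Inequality]\label{t:main}
Suppose that a configuration has squared sides $a_1^2,\ldots,a_n^2$ with every
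$a_j>0$, and that its area $A$ is real and positive. Then the $a_j$ satisfy the
polygon inequalities, and
$$A\le K,$$
where $K$ is the area of the convex cyclic polygon with these sides. Equality
holds only for the convex configuration.
\end{theorem}

\begin{proof}
Write $\omega_j=\phi_j+i\psi_j$ with $\phi_j$ and $\psi_j$ real, and put
$$R=|\rho|^{1/2},\qquad b_j=2R\,|\sin\phi_j|,\qquad h_j=2R\,|\sinh\psi_j|.$$
Because $s_j$ is positive, it equals its absolute value, so (\ref{e:sides})
gives
\begin{equation}\label{e:split}
a_j^2=4R^2|\sin\omega_j|^2=b_j^2+h_j^2.
\end{equation}
Substituting the middle expression into (\ref{e:cot}), we obtain
\begin{equation}\label{e:reim}
A=R^2\sum_j\cos\omega_j\sin\overline{\omega}_j
=\frac{R^2}2\sum_j\sin2\phi_j-\frac{iR^2}2\sum_j\sinh2\psi_j.
\end{equation}

Consider first the real part of (\ref{e:reim}). Since $\sum\phi_j\in\pi\Z$, the
points $w_j=R\,e^{2i(\phi_1+\cdots+\phi_j)}$ form a closed polygon. Its sides
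are the $b_j$ and its signed area is $\re A=A$.

The imaginary part of (\ref{e:reim}) says that $\sum\pm h_j\cosh\psi_j=0$ for
suitable signs. Choose $k$ with $|\psi_k|$ maximal, so that $h_k$ is the largest
of the $h_j$. Then
$$h_k\cosh\psi_k\le\sum_{j\ne k}h_j\cosh\psi_j\le\cosh\psi_k\sum_{j\ne k}h_j.$$
Thus no $h_j$ exceeds the sum of the others, and there is a closed plane polygon
$w'_0,\ldots,w'_n=w'_0$, possibly degenerate, with sides $h_j$. After a
reflection we may assume that its signed area $S'$ is nonnegative.

By (\ref{e:split}), the points $(w_j,w'_j)$ form a closed polygon in the
Euclidean space $\C^2$ with sides $a_j$. They are not collinear, because their
first coordinates enclose a nonzero area. Hence the $a_j$ satisfy the polygon
inequalities. Let $r$, $\theta_j$, and $K$ belong to the convex cyclic polygon
with these sides. Applying (\ref{e:cot}) to that polygon, and
Lemma~\ref{l:weighted} to both $w$ and $w'$, we find
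$$4K=\sum_jb_j^2\cot\theta_j+\sum_jh_j^2\cot\theta_j\ge4A+4S'\ge4A.$$

Suppose that $A=K$. Then $S'=0$, and equality holds in both uses of the lemma.
So $w'_j-w'_0=z(e^{2i\Theta_j}-1)$ for some $z$, and $0=S'=|z|^2K/r^2$ forces
$z=0$. Hence every $h_j$ and $\psi_j$ vanishes, and $b_j=a_j$. Equality for $w$
now shows that $w$ is the image of the convex polygon under an
orientation-preserving isometry. Its circumcenter is the origin, so
$q_j=w_j/w_{j-1}=e^{2i\theta_j}$. Finally $\rho=r^2$ by (\ref{e:sides}).
\end{proof}

\section{Consequences of the Main Inequality}\label{s:conseq}

To pass from configurations to roots of $\alpha_n$, we study the \emph{side
map} $s=(s_1,\ldots,s_n):X\to\C^n$. Differentiating (\ref{e:sides}) and
(\ref{e:area}) and using $\sum d\omega_j=0$, we get the first-variation
formulas
\begin{align}
\label{e:ds} ds_j/s_j&=d\rho/\rho+2\cot\omega_j\,d\omega_j,\\
\label{e:dA} 4\,dA&=\sum_j\cot\omega_j\,ds_j,
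\end{align}
valid wherever no $s_j$ vanishes.

\begin{lemma}\label{l:critical}
Consider a configuration in which no $q_j$ is $1$ and at most one is $-1$. It is
a critical point of the side map if and only if no $q_j$ is $-1$ and
$\sum\tan\omega_j=0$. In that case the image of the differential is the
hyperplane $\sum\tan\omega_j\,ds_j/s_j=0$. A convex configuration is never
critical.
\end{lemma}

\begin{proof}
Set every $ds_j$ equal to zero in (\ref{e:ds}). If $q_k=-1$, then
$\cot\omega_k=0$, so $d\rho=0$. Then $d\omega_j=0$ for $j\ne k$, and hence also
for $j=k$. If no $q_j$ is $-1$, then $d\omega_j=-\tan\omega_j\,d\rho/2\rho$. The
kernel is then nonzero exactly when $\sum\tan\omega_j=0$, in which case it is a
line. Multiplying (\ref{e:ds}) by $\tan\omega_j$ and summing identifies the
image.

In a convex configuration at most one $\theta_j$ is $\pi/2$ or more. The case of
a right angle has just been treated, and if all the angles are acute then
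$\sum\tan\theta_j>0$. If $\theta_k$ is obtuse, then
$$-\tan\theta_k=\tan\Bigl(\sum_{j\ne k}\theta_j\Bigr)>\sum_{j\ne k}\tan\theta_j,$$
because there are at least two other angles and their sum is acute.
\end{proof}

At a noncritical configuration the $s_j$ are local coordinates on $X$. If they
are nonzero, then (\ref{e:dA}) says that $\cot\omega_j=4\,\partial A/\partial
s_j$. The relation $\alpha_n(16A^2,s)=0$ holds on all of $X$, since the real
polygons are Zariski dense. Differentiating it, we obtain
\begin{equation}\label{e:implicit}
8A\,\frac{\partial\alpha_n}{\partial u}\,\cot\omega_j
+\frac{\partial\alpha_n}{\partial s_j}=0.
\end{equation}

\begin{lemma}\label{l:generic}
There is a nonempty Zariski open set $U\subset(\C^*)^n$ such that, for $s\in U$,
the equation $\alpha_n(16A^2,s)=0$ has $2\Delta_n$ distinct roots $A$, each of
which is the area of exactly one configuration with squared sides~$s$.
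\end{lemma}

\begin{proof}
By Lemma~\ref{l:critical} the side map is dominant. So the closure of the image
of $(16A^2,s):X\to\C^{n+1}$ is an irreducible hypersurface $Y$. This map is
defined over $\Q$, and hence so is $Y$. The equation of $Y$ divides $\alpha_n$,
so by irreducibility $Y$ is the whole zero set of $\alpha_n$.

The image is constructible, so the points of $Y$ that it misses lie in a
subvariety of dimension less than~$n$. Choose $U$ to avoid the projection of
that subvariety, the critical values of the side map, and the zeros of the
discriminant and constant term of $\alpha_n$ with respect to~$u$. For $s\in U$
the roots $A$ are then distinct and nonzero, and each is the area of a
configuration (use reversal to adjust the sign). Equation (\ref{e:implicit})
recovers every $\cot\omega_j$, and hence the configuration, from $s$ and~$A$.
\end{proof}

As $s$ leaves $U$, configurations may escape from $X$. The next lemma shows
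that this does not affect the roots we care about.

\begin{lemma}\label{l:limit}
Suppose that along a sequence of configurations each $s_j$ tends to a positive
real number, and $A$ tends to a limit with nonzero real part. Then some
subsequence converges in~$X$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ converges in $\C\cup\{\infty\}$. If $\rho\to0$, then
$(\rho\sin2\omega_j)^2=s_j(\rho-s_j/4)$ tends to a negative number for each $j$,
so $\re A\to0$ by (\ref{e:area}). If $\rho\to\infty$, then by (\ref{e:sides}) we
can choose $\omega_j=O(|\rho|^{-1/2})$. The sum of these angles lies in $\pi\Z$,
so it is eventually zero, and
$$A=\frac\rho2\sum_j(\sin2\omega_j-2\omega_j)=O(|\rho|^{-1/2}).$$
Both cases contradict the hypothesis. So $\rho$ has a finite nonzero limit. Then
each $q_j+q_j^{-1}$ is bounded, and the sequence stays in a compact subset
of~$X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:root}]
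Let $s^*=(a_1^2,\ldots,a_n^2)$, and suppose that $\alpha_n(u,s^*)$ has a positive
root $16B^2$ of multiplicity $\mu$, where $B>0$. Then $B$ is a root of
$\alpha_n(16A^2,s^*)$ of the same multiplicity. Take a sequence in $U$ that tends
to $s^*$. Since $\alpha_n$ is monic, its roots vary continuously. So
Lemma~\ref{l:generic} gives, over each term of the sequence, $\mu$ distinct
configurations whose areas tend to~$B$. By Lemma~\ref{l:limit}, we may pass to a
subsequence along which all $\mu$ of them converge. Each limit has squared sides
$s^*$ and area~$B$.

The main inequality now shows that the polygon inequalities hold and that
$B\le K$. If $B=K$, it also shows that all $\mu$ limits are the convex
configuration. By Lemma~\ref{l:critical} the side map is injective near that
point, so $\mu=1$.
\end{proof}

We may therefore divide by $\partial\alpha_n/\partial u$ in (\ref{e:implicit})
for every convex polygon.

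\begin{corollary}\label{c:field}
Every convex cyclic $n$-gon satisfies
$$\cot\theta_j=-\frac{\partial\alpha_n/\partial s_j}
{8K\,\partial\alpha_n/\partial u},\qquad
r^2=\frac{a_j^2}{4}\,(1+\cot^2\theta_j),$$
where the derivatives are evaluated at $(16K^2,a_1^2,\ldots,a_n^2)$ and the
denominator is positive. The field $F=\Q(K^2,a_1^2,\ldots,a_n^2)$ contains $r^2$
and the square of every diagonal.
\end{corollary}

\begin{proof}
A monic real polynomial has positive derivative at its largest real root if
that root is simple. So the formulas follow from Theorem~\ref{t:root},
Lemma~\ref{l:critical}, and (\ref{e:implicit}). They show that $K\cot\theta_j$
and $r^2$ lie in $F$. Hence
$$q_j=\frac{K\cot\theta_j+iK}{K\cot\theta_j-iK}\in F(iK).$$
A squared diagonal has the form $r^2(2-q-q^{-1})$, where $q$ is a product of
consecutive $q_j$. It is a real element of $F(iK)$, so it lies in~$F$.
\end{proof}

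\section{Rational Polygons}\label{s:rational}

For a convex cyclic polygon, define
$$\zeta_j=2re^{i\theta_j}=a_j(\cot\theta_j+i).$$
These numbers satisfy
\begin{equation}\label{e:zeta}
a_j=\im\zeta_j,\qquad 4K=\sum_j\re\zeta_j\,\im\zeta_j,\qquad
\zeta_1\cdots\zeta_n=-(2r)^n.
\end{equation}
If every $\zeta_j$ lies in $\Q(i)$, then the sides and area are plainly
rational. Corollary~\ref{c:field} supplies the converse.

\begin{proof}[Proof of Theorem \ref{t:rational}]
By Corollary~\ref{c:field}, $r^2$ and all the $\cot\theta_j$ are rational, so
$\zeta_j\in\Q(i)$. Place the first vertex at the point $\zeta_1/2$ of the circle
$|v|=r$. Since $q_j=\zeta_j/\overline{\zeta}_j$, all the vertices then lie in
$\Q(i)$.

The diagonal that cuts off the sides numbered $j+1,\ldots,j+k$ has length
$$2r\sin(\theta_{j+1}+\cdots+\theta_{j+k})
=\frac{\im(\zeta_{j+1}\cdots\zeta_{j+k})}{(2r)^{k-1}}.$$
This is rational for odd $k$, and a rational multiple of $r$ for even~$k$.
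Finally, the last equation of (\ref{e:zeta}) shows that $r^n$ is rational. Since
$r^2$ is rational too, so is $r$ when $n$ is odd.
\end{proof}

Thus, for odd $n$, the radii to the vertices express the polygon as a signed
sum of isosceles triangles with rational sides and areas. For even $n$, the
diagonals from $v_0$ to $v_3,v_5,\ldots,v_{n-3}$ cut it into cyclic
quadrilaterals with rational sides and areas. We can also list the polygons
directly.

\begin{corollary}\label{c:param}
The convex cyclic $n$-gons with rational sides and area are exactly the
following. Choose $\zeta\in\Q(i)$ with $\im\zeta>0$, requiring $|\zeta|\in\Q$ if
$n$ is odd. Choose $t_2,\ldots,t_{n-1}\in\Q$. Set $r=|\zeta|/2$,
$\theta_1=\arg\zeta\in(0,\pi)$, and
$$\theta_j=\theta_1+2\arctan t_j\quad(1<j<n),\qquad
\theta_n=\pi-\theta_1-\cdots-\theta_{n-1},$$
keeping those choices for which every $\theta_j$ is positive.
\end{corollary}

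\begin{proof}
Given such a polygon, take $\zeta=\zeta_1$. We have
$e^{i(\theta_j-\theta_1)}=\zeta_j/\zeta_1\in\Q(i)$ and
$|\theta_j-\theta_1|<\pi$, so $t_j=\tan\frac12(\theta_j-\theta_1)$ is rational.
Conversely, the construction gives $\zeta_j=\zeta(1+it_j)/(1-it_j)$ for $1<j<n$,
and $\zeta_n=-|\zeta|^n/(\zeta_1\cdots\zeta_{n-1})$. All of these lie in
$\Q(i)$, so (\ref{e:zeta}) applies.
\end{proof}

A triangle with integer sides and rational area has area divisible by~$6$.
Buchholz and MacDougall \cite{bm} showed that a Robbins pentagon with integer
sides has integer area. Both facts extend to all~$n$, as follows.

\begin{proposition}\label{p:integer}
If a convex cyclic $n$-gon has integer sides and rational area $K$, then $K$ is
an integer. If its circumradius is rational, and in particular if $n$ is odd,
then $K$ is divisible by~$6$.
\end{proposition}

\begin{proof}
Let $(p,M)$ be $(2,4)$ or $(3,3)$, and work in the ring of rational numbers with
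denominator prime to~$p$. By the familiar properties of primitive Pythagorean
triples, a rational point of the unit circle has both coordinates in this ring,
one a unit and the other divisible by~$M$. If the edge vectors of the polygon
are $x_j+iy_j$, then
\begin{equation}\label{e:shoe}
2K=\sum_j(2x_1+\cdots+2x_{j-1}+x_j)\,y_j.
\end{equation}

Place the vertices in $\Q(i)$, and take $p=2$. Each edge vector is an integer
times a rational point of the unit circle, so $x_jy_j$ is divisible by $4$. By
(\ref{e:shoe}), $K$ has odd denominator. But $16K^2$ is an integer because
$\alpha_n$ is monic, so $K$ is an integer.

Now let $r$ be rational, and let $p$ be $2$ or $3$. The points
$e^{i\theta_j}=\zeta_j/2r$ and $e^{i\Theta_j}$ are rational, so
$e^{2i\Theta_j}\equiv\pm1\pmod M$. With the vertices placed at
$-ire^{2i\Theta_j}$, we have
$$x_j+iy_j=a_je^{i\theta_j}e^{2i\Theta_{j-1}}\equiv\pm a_je^{i\theta_j}\pmod M.$$
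If $p$ does not divide the denominator of $2r$, then
$x_j\equiv\pm2r\sin\theta_j\cos\theta_j\equiv0$ for all~$j$. If it does, then
$\sin\theta_j=a_j/2r$ is not a unit, so it is divisible by $M$, and $y_j\equiv0$
for all~$j$. In either case $M$ divides $2K$ by (\ref{e:shoe}). Hence $12$
divides~$2K$.
\end{proof}

\section{Galois Group Calculations}\label{s:galois}

In this section we prove Theorem~\ref{t:galois}, using Lemmas \ref{l:critical}
and~\ref{l:generic} but not the main inequality. The groups are trivial for
$n\le4$, so assume $n\ge5$.

Let $a=(a_1,\ldots,a_n)$ range over $\C^n$, with $s_j=a_j^2$. Choose a
hypersurface $H\subset\C^n$ outside which $s\in U$. The Galois group $G$ of
$\alpha_n(u,s)$ over $\C(a)$ is the monodromy group of its roots over
$\C^n\setminus H$; see \cite{harris}. Because $\C^n$ is simply connected, $G$ is
generated by the conjugates of the permutations arising from small loops around
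general points of the components of~$H$. Here \emph{general} allows us to avoid
any finite list of subvarieties of codimension at least $2$ in~$\C^n$.

\begin{lemma}\label{l:loop}
A small loop around a general point $a^*$ of a component of $H$ acts on the
roots of $\alpha_n$ either trivially or as a transposition.
\end{lemma}

\begin{proof}
Let $a$ approach $a^*$ along a complex line transverse to $H$. Each
configuration over $a$ is given by convergent Puiseux series in a parameter on
this line, and we call it a \emph{branch}. Let $\rho^*\in\C\cup\{\infty\}$ be the
limit of $\rho$ along a branch. We will show that all but at most two of the
roots $u=16A^2$ are single-valued near~$a^*$. By generality at most one
coordinate of $a^*$ vanishes, and if one does we take it to be~$a_n^*$.

\smallskip
\emph{Case 1: $\rho^*=\infty$.} Put $y=1/4\rho$. We can write
$\omega_j=\eps_j\arcsin(a_j\sqrt y)$ with signs $\eps_j=\pm1$, and then
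$\sum\omega_j=0$. Dividing by $\sqrt y$ gives an equation
$$\sum_j\eps_ja_j+\frac y6\sum_j\eps_ja_j^3+O(y^2)=0,$$
holomorphic in $(a,y)$. The first sum must vanish at $a^*$. The two sums have no
common factor, so by generality the second does not vanish there. The implicit
function theorem makes $y$ holomorphic in~$a$. Since $A$ is an odd function of
$\sqrt y$, its square is single-valued.

\smallskip
\emph{Case 2: $\rho^*=0$.} Let $Q(x)=-x-2x^2-\cdots$ be the solution of
$Q+Q^{-1}=2-1/x$ that vanishes at $x=0$. Whenever $a_j^*\ne0$, we have
$q_j=Q(\rho/s_j)^{\eps_j}$ for a sign~$\eps_j$.

Suppose first that no $a_j^*$ vanishes. The equation $\prod q_j=1$ forces
$\sum\eps_j=0$, and becomes
$$1+2\rho\sum_j\eps_j/s_j+O(\rho^2)=\prod_js_j^{\eps_j}.$$
The hypersurface $\prod s_j^{\eps_j}=1$ in $(\C^*)^n$ is irreducible. The
function $\sum\eps_j/s_j$ is not identically zero on it, as one sees by
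multiplying two of the $s_j$ with equal signs by $\lambda$ and $\lambda^{-1}$.
So this function is nonzero at $a^*$, and $\rho$ is holomorphic in~$a$.

Suppose instead that $a_n^*=0$. Then $q_n=\rho^{-d}g(a,\rho)$, where
$d=\sum_{j<n}\eps_j$ and $g$ is holomorphic and nonzero near $(a^*,0)$. Since
$s_n=\rho(2-q_n-q_n^{-1})$ tends to zero, we must have $d=0$. Then
$g(a,0)=\prod_{j<n}s_j^{\eps_j}$, which is not $1$ at $a^*$ by generality. So
the equation $a_n^2=\rho(2-g-g^{-1})$ again makes $\rho$ holomorphic in~$a$. In
both situations the whole branch is single-valued.

\smallskip
In the remaining cases $\rho^*$ is finite and nonzero, so the branch converges to
a configuration $x^*$. Put $t_j=\tan\omega_j$.

\smallskip
\emph{Case 3: $\rho^*\in\C^*$ and $a_n^*=0$.} At $x^*$ we have $q_n=1$, and the
other coordinates form a configuration with $n-1$ general sides. So for $j<n$ no
$q_j$ is $\pm1$, and $\sum_{j<n}t_j\ne0$ by Lemma~\ref{l:critical}. By
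(\ref{e:sides}), each $\omega_j$ is locally a holomorphic function of
$(a,\rho)$; this includes $\omega_n=\pm\arcsin(a_n/2\sqrt\rho)$. These functions
satisfy
\begin{equation}\label{e:drho}
\rho\,\partial\omega_j/\partial\rho=-t_j/2.
\end{equation}
Hence the condition that $\sum\omega_j$ be constant makes $\rho$ holomorphic in
$a$, and the branch is single-valued.

\smallskip
\emph{Case 4: $\rho^*\in\C^*$ and no $a_j^*$ vanishes.} The branch is
single-valued unless $x^*$ is a critical point of the side map, so assume that it
is. Configurations with two of the $q_j$ equal to $-1$ have codimension $2$ in
$X$, and by generality $x^*$ is not among them. By Lemma~\ref{l:critical}, $x^*$
therefore lies in the set $Z\subset X$ where no $q_j$ is $\pm1$ and $\sum t_j=0$.

We claim that at most two branches converge to $x^*$. Let $e_k$ be the
elementary symmetric functions of the $t_j$. Since $q_j=(1+it_j)/(1-it_j)$, the
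condition $\prod q_j=1$ reads $e_1-e_3+e_5-\cdots=0$. At a point of $Z$ where
$\sum t_j^3=0$, Newton's identities then give
\begin{equation}\label{e:cusp}
e_1=e_3=0,\qquad e_5-e_7+\cdots=0.
\end{equation}
The map $t\mapsto(e_1,\ldots,e_n)$ is finite. So the components of
$\{e_1=e_3=0\}$ are cones of dimension $n-2$, and $e_5$ vanishes identically on
none of them. By homogeneity, neither does $e_5-e_7+\cdots$. Hence the solutions
$(\rho,t)$ of (\ref{e:cusp}) form a set of dimension at most $n-2$, and by
generality $\sum t_j^3\ne0$ at~$x^*$. Regarding the $\omega_j$ as functions of
$(a,\rho)$, we find from (\ref{e:drho}) that
$$\Bigl(\rho\frac{\partial}{\partial\rho}\Bigr)^2\sum_j\omega_j
=\frac14\sum_j(t_j+t_j^3)\ne0$$
at $x^*$. So $\rho^*$ is exactly a double root of the equation that fixes
$\sum\omega_j$, which proves the claim.

Next we claim that $x^*$ and its reversal are the only points of $Z$ over
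$s^*=s(x^*)$. Let $H'$ be the image of our component of $H$ under $a\mapsto s$.
By generality, $s^*$ is a smooth point of $H'$, and every component of $Z$ that
meets the fiber over $s^*$ dominates $H'$. By generic smoothness, the image of
the differential of the side map contains the tangent hyperplane to $H'$ at each
point of $Z$ over $s^*$. Lemma~\ref{l:critical} then identifies that hyperplane
as $\sum t_j\,ds_j/s_j=0$. So any two such points $(\rho,t)$ and $(\rho',t')$
satisfy $t'=\lambda t$ for some scalar $\lambda$. Since $t_j^{-2}=4\rho/s_j-1$, we
get
$$4\rho/s_j^*-1=\lambda^2(4\rho'/s_j^*-1),\qquad 1\le j\le n.$$
The $s_j^*$ are not all equal, so $\lambda^2=1$ and $\rho'=\rho$, as claimed.

\smallskip
Altogether, $A^2$ is single-valued on every branch except possibly two branches
and their reversals. These account for at most two roots~$u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:galois}]
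By Lemma~\ref{l:loop}, $G$ is generated by transpositions, so it is the product
of the symmetric groups on its orbits. The orbits correspond to the irreducible
components of the hypersurface $\alpha_n(u,a_1^2,\ldots,a_n^2)=0$ in $\C^{n+1}$.

Given a configuration over $a\notin H$, choose a square root $r$ of $\rho$. Then
each $q_j$ has a square root $z_j$ with $ia_j=r(z_j-z_j^{-1})$, and
$z_1\cdots z_n=\pm1$. The hypersurface is thus the closure of the union of the
images of the two irreducible varieties
$$\{(r,z)\in(\C^*)^{n+1}:z_1\cdots z_n=1\},\qquad
\{(r,z)\in(\C^*)^{n+1}:z_1\cdots z_n=-1\}.$$
For odd $n$, the map $(r,z)\mapsto(-r,-z)$ exchanges these varieties and
preserves $u$ and $a$. So there is one orbit, and $G=S_{\Delta_n}$. For even $n$
there are at most two orbits, which must be the sets of roots of $\beta_n$ and
$\beta_n^*$. So $G=S_{\Delta_n/2}\times S_{\Delta_n/2}$.

The Galois group over $\Q(a)$ contains $G$, and for even $n$ it preserves both
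factors. Hence it equals~$G$.
\end{proof}

\section{Specializations}\label{s:special}

Maley, Robbins, and Roskies call an $(n+1)$-gon \emph{semicyclic} if it is
cyclic and one side is a diameter. For $n\ge2$ they obtain an irreducible
integer polynomial $\alpha'_n$, monic in its first variable, that relates
$16K^2$ to the squares of the other $n$ sides \cite[Theorem~3]{mrr}. We can
treat it by specializing the main inequality to $2n$-gons with repeated sides.

\begin{proposition}\label{p:semi}
Let $K$ be the area of a convex semicyclic polygon whose sides other than the
diameter are $a_1,\ldots,a_n$. Then $16K^2$ is the largest real root of
$\alpha'_n(u,a_1^2,\ldots,a_n^2)$, and it is simple. If $K$ and the $a_j$ are
rational, then so is the square of the diameter, and so is the diameter itself
when $n$ is odd.
\end{proposition}

\begin{proof}
Define semicyclic configurations by the condition $q_1\cdots q_n=-1$, keeping
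(\ref{e:sides}) and (\ref{e:area}). Listing the $q_j$ twice turns such a
configuration into a cyclic one with $2n$ sides and twice the area, and it takes
the convex configuration to the convex one. So by Theorem~\ref{t:main}, a
semicyclic configuration with the given sides and positive real area $A$ has
$A\le K$, with equality only in the convex case.

The proofs of Lemmas \ref{l:critical}--\ref{l:limit} carry over with two
simplifications: the $\theta_j$ are all acute, and the case $\rho\to\infty$
cannot occur because it forces every $q_j\to1$. The first assertion now follows
as in the proof of Theorem~\ref{t:root}. For the second, apply
Theorem~\ref{t:rational} to the doubled polygon, in which the diameter cuts off
$n$ sides.
\end{proof}

Two families of pentagons show the limits of our results. First take the sides
$3,4,5,c,c$. Let $\rho=25/4$, let $q_1,q_2,q_3$ come from the right triangle, and
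let $q_5=q_4^{-1}$. This configuration has area $6$ for every $c>0$. For $c>5$ it
is not a real polygon, so nonreal configurations with positive area do occur.
For $c=1$, arranging the sides in the order $3,1,4,1,5$ gives a real
self-intersecting pentagon with signed area $6$. The diagonal across its first
two sides has length $(4+6\sqrt6)/5$. Thus Theorem~\ref{t:rational} is false
without convexity.

Next take $\omega_1=\cdots=\omega_4=\omega$ and $\omega_5=-4\omega$, where
$\cos\omega=(-1+i)/2$. Then $\sin4\omega=4\sin\omega$, so a suitable $\rho$ gives
the sides $1,1,1,1,4$. By (\ref{e:cot}),
$$A^2=\frac{(\cos\omega-\cos4\omega)^2}{\sin^2\omega}=-11+2i.$$
If we shorten the last side slightly, the convex pentagon has area close to
zero, while $\alpha_5(16A^2,s)$ retains a root $A$ whose real part is positive and
bounded away from zero. So the area of the convex polygon bounds neither $|A|$
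nor $\re A$ in general, and the main inequality needs the hypothesis that $A$ is
real.

\section{Conclusions}

Theorems \ref{t:root} and~\ref{t:galois} describe what is involved in solving a
convex cyclic polygon from its sides. One must find the largest real root of a
single polynomial, and for $n\ge5$ no general formula in radicals can do this.
Once $K$ is known, Corollary~\ref{c:field} gives coordinates for all the vertices
by rational operations, with no exceptional side lengths. Accordingly,
Theorem~\ref{t:rational} and its proof remain valid with $\Q$ replaced by any
subfield of the real numbers.

For $n=5$ and $6$, the rationality of $r^2$ can also be read from \cite{mrr}.
There Robbins' cubic, whose coefficients are polynomials in the sides and $K^2$,
is factored as $\frac14-r^2z$ times a square. For larger $n$ the corresponding
polynomial involves further unknown quantities $u_3,u_4,\ldots$, and that
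argument is no longer available. These quantities are real, and they are
polynomials over $\Q$ in $r^2$ and the $q_j$. The proof of
Corollary~\ref{c:field} therefore shows that, for a convex polygon, they too lie
in $\Q(K^2,a_1^2,\ldots,a_n^2)$.

We have not classified the self-intersecting cyclic polygons with rational sides
and area. By (\ref{e:implicit}), any such polygon with an irrational
$\cot\omega_j$ must have area zero, be a critical point of the side map, or give
a multiple root of $\alpha_n$. It would be interesting to know whether one with
nonzero area can have $r^2$ irrational.

\end{document}
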